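\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
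\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Horospherical transform without kernel]{A horospherical transform
without kernel for all semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
The method of horospheres of Gelfand and Graev \cite{gg} trades harmonic
analysis on a homogeneous space for Fourier analysis on an abelian group.
It works perfectly for decaying functions on a Riemannian symmetric space.
Integration over horospheres turns invariant differential operators into
operators with constant coefficients, and Helgason's formula of Radon type
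recovers the function. On a pseudo-Riemannian symmetric space $X=G/H$ the real
horospheres are tied to the most continuous part of $L^2(X)$, and the discrete
and intermediate series are lost (see \cite{k} for a precise statement).
Gelfand's problem asks for a version of the horospherical transform which has
no kernel and still has an inversion formula of Radon type.

Gindikin proposed to use complex horospheres. He did so for $\SL(2,\R)$
\cite{g00}, for compact symmetric spaces \cite{g06} and for hyperboloids of
signature $(2,n)$ \cite{g20}. Gindikin, Kr\"otz and \'Olafsson treated the
holomorphic discrete series of spaces of Hermitian type \cite{gko}, and a part
of the most continuous spectrum of non-compactly causal spaces \cite{gko2}.
For the other series a transform with values in $\bar\partial$-cohomology has
been anticipated \cite{g20}. On the spectral side, van den Ban and Schlichtkrull
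\cite{bs99} recover $K$-finite functions of compact support on any $X$ from
their most continuous Fourier transform. This needs analytic continuation in
the spectral parameter, which is not available on $L^2(X)$.

In this paper we construct a scalar horospherical transform $f\mapsto\widehat f$
for every semisimple symmetric space of a linear group, and for all series at
once. It is defined on all $K$-finite distributions of moderate growth. These
include the $K$-finite vectors of the discrete, intermediate and most continuous
series, and also those of the complementary series. The transform has no kernel,
we determine its range, and there is an inversion formula
$$f=(\cL\widehat f\,)^\vee$$
of the same shape as in \cite{gko}. Here $(\cdot)^\vee$ is integration over a
compact cycle of horospheres through a point. The operator $\cL$ has constant
coefficients and depends only on the root system. This is Theorem \ref{th=main}.

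We begin by choosing cycles in the complex horospheres. By Flensted-Jensen's
duality \cite{fj}, a $K$-finite function on $X$ continues to the Riemannian
real form $Y$ of $X_\C$. We integrate it over the intersections of complex
horospheres with $Y$. That all series of $X$ should be visible on the boundary of $Y$
is an idea of Oshima \cite{o}. The difficulty is that the continued function
grows exponentially, at a rate which increases with the $K$-type, even if the
original one has compact support. So the integrals diverge, and what one needs is
a Radon transform on $Y$ for functions of arbitrary exponential growth.

Next we give a meaning to these integrals. They converge when tested against
functions on the space of horospheres which have certain vanishing moments.
This is analogous to Semyanistyi's Euclidean Radon transform modulo polynomials
\cite{se}. The divergences come from poles of intertwining operators. It is
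customary to cancel such poles by an invariant differential operator, as in
\cite{bs97}, but that operator annihilates part of the spectrum. We use instead
that all the poles lie on one side, away from the dominant chamber.

Finally we invert the transform. Since the moment conditions are one-sided,
the constant function $1$ is the sum of the Weyl translates of one entire function
which satisfies all of them. We construct such a function from the partial
fractions of a theta product; it is the symbol of $\cL$. For functions of a
given order of growth a polynomial suffices, and $\cL$ becomes a differential
operator.

The discrete series can be read off from the geometry. It consists of those
$f\in L^2(X)$ for which $\cL\widehat f$ is carried by the horospheres attached
to a compact Cartan subspace (Theorem \ref{th=disc}). The same construction
has no kernel on cusp forms on locally symmetric spaces (Corollary
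\ref{cor=aut}).

We should say what is not done here. For non-Riemannian $X$ the transform is a map
of $(\fg,K)$-modules, and a general function is transformed through its
$K$-Fourier series. The Plancherel formula of $X$ is neither used nor derived,
and we describe the support of $\cL\widehat f$ only for the discrete series.

\section{Semisimple symmetric spaces and their Riemannian duals}

\noindent
Here we fix notation and recall how functions pass from one real form of a
symmetric space to another.

Let $G$ be a connected real form of a simply connected complex semisimple group
$G_\C$. Let $\tau$ be an involution of $G$, let $H$ be an open subgroup of
$G^\tau$, and put $X=G/H$. Every symmetric space of a connected linear semisimple
group is finitely covered by such an $X$. Write $H_\C=G_\C^\tau$ and
$X_\C=G_\C/H_\C$, with base point $x_0$. Choose a Cartan involution commuting
with $\tau$, with fixed group $K$. The two involutions give
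$\fg=\fh+\fq=\fk+\fs$. Set
$$\fk^r=(\fh\cap\fk)+i(\fh\cap\fs),\qquad
\fs^r=i(\fq\cap\fk)+(\fq\cap\fs),\qquad \fg^r=\fk^r+\fs^r .$$
Let $K^r\subset G^r$ be the corresponding connected subgroups of $G_\C$. Then
$$Y=G^r/K^r=G^r\cdot x_0\subset X_\C$$
is a Riemannian symmetric space of non-compact type. Put $L=K\cap H$ and
$H^r=L\exp i(\fq\cap\fk)$. Both $K$ and $H^r$ are Zariski dense subgroups of
$K_\C$, and $H^r\subset G^r$.

\subsection{Moderate distributions}
All our homogeneous spaces are Nash manifolds, and $\cS$ denotes the Schwartz
space in the sense of \cite{ag}. For example, $\cS(Y)$ consists of the smooth
functions all of whose left derivatives by $\mathcal U(\fg_\C)$ decay faster
than every exponential of the distance from $x_0$. Elements of the dual $\cS'$
are called {\it moderate distributions}. We give $\cS'$ the weak topology and use
invariant measures to view functions as distributions.

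The space $\cS'(X)$ contains $L^p(X)$ for $1\le p\le\infty$. It also contains
the matrix coefficients $\la\pi(x)v_H,v\ra$, where $v$ is a smooth vector and
$v_H$ an $H$-fixed distribution vector of any Banach representation.

\subsection{Duality}
Call a vector in an $H^r$-module {\it finite} if it generates a finite
dimensional representation which extends holomorphically to $K_\C$. The finite
vectors in a space of distributions on which $G^r$ acts form a $(\fg,K)$-module.

Let $Z=\exp(\fq\cap\fs)$. The Mostow decompositions
$$K\times_L Z\to X,\qquad H^r\times_L Z\to Y$$
are semialgebraic diffeomorphisms, hence isomorphisms of Nash manifolds. So the
$K$-finite elements of $\cS'(X)$ and the finite elements of $\cS'(Y)$ are both
identified with $(\C[K_\C]\otimes\cS'(Z))^L$. We write $f\mapsto f^r$ for the
resulting bijection. In words, $f^r$ is obtained by continuing $k\mapsto f(kz)$
holomorphically to $K_\C$ and restricting to $H^r$.

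\begin{lemma}\label{l=dual}
The map $f\mapsto f^r$ is an isomorphism of $(\fg,K)$-modules from the $K$-finite
part of $\cS'(X)$ onto the finite part of $\cS'(Y)$. It is continuous on each
isotypical component, and it commutes with the algebra $\D(X)\simeq\D(Y)$ of
invariant differential operators.
\end{lemma}

\begin{proof}
Bijectivity, continuity and $K$-equivariance are visible in the above
coordinates. For smooth functions, compatibility with $\mathcal U(\fg_\C)$ and
$\D(X)$ is Flensted-Jensen's theorem \cite{fj}, Th.~2.3. It extends to
distributions because smooth functions on $Z$ are dense.
\end{proof}

\section{Complex horospheres I: Real cycles and the classical transform}

\noindent
We now single out a family of complex horospheres, each with a real cycle, and
collect what is known about integrals of decaying functions over these cycles.

Fix an Iwasawa decomposition $G^r=NAK^r$, with middle projection $a(\cdot)$.
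Let $M=Z_{K^r}(A)$ and $B=K^r/M$. We write $\Delta\supset\Delta^+$ for the roots of
$\fa$, $m_\alpha$ for their multiplicities, $\cW$ for the Weyl group, and
$\rho=\frac12\sum_{\alpha\in\Delta^+}m_\alpha\alpha$. Let $\Delta_0$ be the set of
indivisible roots and let $\check\alpha\in\fa$ be the coroot of $\alpha$.

As in \cite{gko}, a point $\xi=g\cdot\xi_0$ of $\Xi=G_\C/M_\C N_\C$ labels the
complex horosphere $E(\xi)=gN_\C\cdot x_0$. We use the totally real submanifold
$$\Xi_\R=G^r\cdot\xi_0=G^r/MN\simeq B\times A,\qquad ka\cdot\xi_0\leftrightarrow(kM,a).$$
For $g\in G^r$ the horosphere $E(g\cdot\xi_0)$ contains the real cycle
$gN\cdot x_0\subset Y$. Dually, the horospheres through $g\cdot x_0$ contain the
compact cycle $S_\R(g\cdot x_0)=gK^r\cdot\xi_0$. Put
$$Rf(g\cdot\xi_0)=\int_N f(gn\cdot x_0)\,dn,\qquad
\phi^\vee(g\cdot x_0)=\int_{K^r}\phi(gk\cdot\xi_0)\,dk .$$
Here $dk$ and $db$ have mass one. The two transforms are adjoint for the
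invariant measures $dy=da\,dn$ on $Y=AN\cdot x_0$ and $d\xi=a^{2\rho}\,db\,da$.

\subsection{The Mellin transform}
For $0<s\le\infty$ we call $\{\lambda\in\fa_\C^*:|\re\lambda|<s\}$ the {\it strip}
of width $s$. Let $\|\cdot\|_n$ be the $C^n$-norm on $B$. Let $\cP_s$ be the
Fr\'echet space of holomorphic maps $\psi$ from this strip to $C^\infty(B)$ with
$$\sup_{|\re\lambda|\le s'}(1+|\lambda|)^n\|\psi(\lambda)\|_n<\infty
\qquad(s'<s,\ n\geq0).$$
By Euclidean Fourier analysis, the Mellin transform
$$\widetilde\varphi(\lambda)(b)=\int_A\varphi(b,a)\,a^{\lambda+\rho}\,da$$
is an isomorphism $\cS(\Xi_\R)\to\cP_\infty$. For fixed $\lambda$ it is a
$G^r$-map to the principal series $\pi_\lambda$. We realize $\pi_\lambda$ on
$C^\infty(B)$, extending functions to $G^r$ by $F(kan)=a^{-\lambda-\rho}F(k)$.

Let $\chi$ be an entire function which is polynomially bounded on strips of
finite width. We write $\chi\cdot\varphi$ for the function with Mellin transform
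$\chi\widetilde\varphi$, and define $\chi(\partial)$ on distributions by
$$\la\chi(\partial)\phi,\varphi\ra=\la\phi,\chi\cdot\varphi\ra .$$
These operators commute with $G^r$. For $T\in\mathcal D'(B)$, the homogeneous
distribution $Ta^{\lambda-\rho}$ is the functional
$\varphi\mapsto\la T,\widetilde\varphi(\lambda)\ra$, and $\chi(\partial)$
multiplies it by $\chi(\lambda)$.

\subsection{The Fourier transform}
Put $p_\lambda(g\cdot x_0,kM)=a(k^{-1}g)^{\lambda+\rho}$, so that
$p_\lambda(g\cdot x_0,\cdot)=\pi_\lambda(g)1$. For $D\in\D(Y)$ one has
$Dp_\lambda=\gamma_D(\lambda)p_\lambda$ with a $\cW$-invariant polynomial
$\gamma_D$. The Poisson and Fourier transforms are
$$P_\lambda T(y)=\la T,p_\lambda(y,\cdot)\ra,\qquad
\cF f(\lambda)=\int_Y f(y)\,p_\lambda(y,\cdot)\,dy=\widetilde{Rf}(\lambda).$$
For $\alpha\in\Delta_0^+$ let
$$\be_\alpha(\lambda)^{-1}=
\Gamma\Big(\frac{\lambda(\check\alpha)+m_\alpha+2}{4}\Big)
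\Gamma\Big(\frac{\lambda(\check\alpha)+m_\alpha+2m_{2\alpha}}{4}\Big)$$
and $\bc_\alpha(\lambda)=2^{-\lambda(\check\alpha)/2}\,
\Gamma(\lambda(\check\alpha)/2)\,\be_\alpha(\lambda)$. Set
$\be=\prod\be_\alpha$. Harish-Chandra's function $\bc$ is a constant multiple of
$\prod\bc_\alpha$, and $\mu(\lambda)=1/(\bc(\lambda)\bc(-\lambda))$ is even and
$\cW$-invariant. The entire function $\be$ vanishes only on the hyperplanes
\begin{equation}\label{eq=hyp}
\lambda(\check\alpha)=-k\qquad(\alpha\in\Delta_0^+,\ k=1,2,\dots),
\end{equation}
and on each of them to order at most two.

Call $\psi\in\cP_s$ {\it symmetric} if $\lambda\mapsto P_{-\lambda}\psi(\lambda)$
is $\cW$-invariant. Let $\cC^p(Y)$, $0<p\le 2$, be the $L^p$-Schwartz space.
Then $\cS(Y)$ is the projective limit of the $\cC^p(Y)$ and is dense in each.
We take $d\lambda$ dual to $da$, and normalize $\bc$ so that (\ref{eq=inv}) holds.

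\begin{theorem}[Helgason \cite{h2}, Eguchi \cite{e}; see also \cite{osw}]\label{th=E}
The map $\cF$ is a topological isomorphism of $\cS(Y)$ onto the symmetric part of
$\cP_\infty$, with inverse
\begin{equation}\label{eq=inv}
\psi\mapsto\frac1{|\cW|}\int_{i\fa^*}P_{-\lambda}\psi(\lambda)\,\mu(\lambda)\,d\lambda .
\end{equation}
If $s>(2/p-1)|\rho|$, then {\rm(\ref{eq=inv})} maps the symmetric part of $\cP_s$
continuously into $\cC^p(Y)$.
\end{theorem}

In particular $R:\cS(Y)\to\cS(\Xi_\R)$ is continuous. Its transpose extends
$\phi\mapsto\phi^\vee$ to a $G^r$-map $\cS'(\Xi_\R)\to\cS'(Y)$.

\subsection{The Cauchy kernel}
For $\varphi\in\cS(\Xi_\R)$ set
$$\cK\varphi(b,a)=\int_{i\fa^*}\widetilde\varphi(\lambda)(b)\,
a^{-\lambda-\rho}\mu(\lambda)\,d\lambda .$$
The function $\mu$ is a polynomial times one tangent or cotangent for each
$\alpha\in\Delta_0^+$ with $m_\alpha+m_{2\alpha}$ odd. So $\cK$ is a differential
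operator composed with singular Cauchy integrals along these coroots. If all
multiplicities are even, for instance if $X$ is a group, then $\cK$ is a
differential operator. It is symmetric and commutes with $G^r$.

The transpose of $\cK R$ is therefore the $G^r$-map $Q:\cS(\Xi_\R)\to C^\infty(Y)$ given by
\begin{equation}\label{eq=Q}
Q\varphi=(\cK\varphi)^\vee
=\int_{i\fa^*}P_{-\lambda}\widetilde\varphi(\lambda)\,\mu(\lambda)\,d\lambda .
\end{equation}
In general $Q\varphi$ decays only at a fixed exponential rate. This is why
$\cK Rf$ is not defined for growing $f$.

\section{The $G^r\times A$-Fr\'echet module $\cS_+$}

\noindent
In this section we find a large supply of test functions $\varphi$ for which
$Q\varphi$ decays faster than every exponential.

\begin{definition}
We denote by $\cS_+$ the space of all $\varphi\in\cS(\Xi_\R)$ for which
$\widetilde\varphi/\be$ is entire.
\end{definition}

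The condition says that certain moments of $\varphi$ along the orbits of the
groups $\exp(\R\check\alpha)$ vanish. So $\cS_+$ is closed. It is
$G^r\times A$-invariant, because $\pi_\lambda(g)$ is holomorphic in $\lambda$.

\subsection{Intertwining operators}
For $w\in\cW$ let $I(w,\lambda)$ be the standard intertwining operator from
$\pi_\lambda$ to $\pi_{w\lambda}$, normalized by $I(w,\lambda)1=1$. It is
meromorphic in $\lambda$ \cite{ks,sch}. It commutes with $K^r$, so it preserves
the integral over $B$. As $P_{-\lambda}F(g\cdot x_0)=\int_B\pi_\lambda(g^{-1})F\,db$,
we get
\begin{equation}\label{eq=PI}
P_{-w\lambda}\,I(w,\lambda)=P_{-\lambda}.
\end{equation}
The next lemma is a quantitative form of results in \cite{ks,sch,h2}. We include
a proof because everything depends on the position of the poles.

\begin{lemma}\label{l=int}
Let $w\in\cW$ and $0<s\le\infty$.
\begin{enumerate}
\item The family $\be(\lambda)I(w,\lambda)$ is entire.
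\item The map $\psi\mapsto I(w,\cdot)\psi$ is continuous from
$\{\psi\in\cP_s:\psi/\be\text{ is holomorphic}\}$ to $\cP_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a meromorphic family $J(\lambda)$ of operators on $C^\infty(B)$ {\it tame} if
the following holds. For each strip of finite width there are an integer $d$ and a
product $\ell$ of non-zero affine forms such that $\ell J$ is holomorphic on the
strip and satisfies there
$$\|\ell(\lambda)J(\lambda)F\|_n\le C_n(1+|\lambda|)^d\|F\|_{n+d}\qquad(n\ge0).$$

First let $w=s_\alpha$ with $\alpha$ simple. Put $z=\lambda(\check\alpha)/2$ and
$r=m_\alpha/2+m_{2\alpha}$. Write the elements of
$\overline N_\alpha=\exp(\fg^r_{-\alpha}+\fg^r_{-2\alpha})$ as $\bar n=\exp(V+U)$,
and let $\kappa$ be the projection $K^rAN\to K^r$. With suitable multiples of the
Euclidean norms, set
$$|\bar n|=(|V|^4+|U|^2)^{1/4},\qquad h(\bar n)=\big((1+|V|^2)^2+|U|^2\big)^{1/2}.$$
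Then $\bc_\alpha(\lambda)I(s_\alpha,\lambda)$ is a constant multiple of the
Knapp--Stein integral
$$J(\lambda)F(k)=\int_{\overline N_\alpha}F(k\kappa(\bar n))\,
h(\bar n)^{-z-r}\,|\bar n|^{2z-2r}\,d\bar n\qquad(\re z>0);$$
see \cite{ks} and \cite{h1}, Ch.~IX, Th.~3.8. In the polar coordinates
$(V,U)=(tV_0,t^2U_0)$, $t=|\bar n|$, Haar measure is $t^{2r-1}dt\,d\sigma$.

Split the integral with a cutoff function which equals $1$ near the identity.
In the outer part the kernel is $O(t^{-4r})$, uniformly on strips of finite width.
So this part is entire and bounded on such strips. The inner part is
$$\int_0^\infty t^{2z-1}\Phi(t)\,dt ,$$
where $\Phi$ is a smooth function of compact support on $\R$, entire in $\lambda$.
It is even, because $\sigma$ is invariant under $V_0\mapsto-V_0$. On a strip its
$j$-th derivative is $O((1+|\lambda|)^j\|F\|_j)$. Subtract a Taylor polynomial of
$\Phi$ on $[0,1]$, and note that $J(\lambda)$ commutes with $K^r$. It follows that $J$
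is tame and has at most simple poles, at $z=0,-1,-2,\dots$. Hence
$J(\lambda)/\Gamma(z)$ is entire, and so is
$\be_\alpha(\lambda)I(s_\alpha,\lambda)$. By Stirling's formula $1/\bc_\alpha$ is
tame. Therefore $I(s_\alpha,\cdot)$ is tame.

In general let $w=s_l\cdots s_1$ be a reduced expression, $s_j=s_{\alpha_j}$. Then
$I(w,\lambda)$ is the product of the operators $I(s_j,s_{j-1}\cdots s_1\lambda)$,
so it is tame. The $j$-th factor becomes entire after multiplication by
$\be_{\beta_j}(\lambda)$, where $\beta_j=s_1\cdots s_{j-1}\alpha_j$. The $\beta_j$
are distinct elements of $\Delta_0^+$. This proves (1).

In (2), the function $u=I(w,\cdot)\psi$ is holomorphic by (1). Tameness gives
the required estimates for $\ell u$. For each $\varepsilon>0$ there is a constant
$C$, independent of $\lambda$ and $u$, with
$$\|u(\lambda)\|_n\le C\sup_{|\lambda'-\lambda|\le\varepsilon}
\|\ell(\lambda')u(\lambda')\|_n .$$
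To see this, remove the factors of $\ell$ one at a time. For each, apply the maximum
principle on a small circle around $\lambda$ on which that factor is bounded below.
The estimates for $u$ follow.
\end{proof}

Thus we have continuous maps $\cI_w:\cS_+\to\cS(\Xi_\R)$, defined by
$$\widetilde{\cI_w\varphi}(w\lambda)=I(w,\lambda)\widetilde\varphi(\lambda).$$
We call $\phi\in\cS_+'$ {\it $\cW$-invariant} if
$\la\phi,\cI_w\varphi\ra=\la\phi,\varphi\ra$ whenever $w\in\cW$ and both $\varphi$ and
$\cI_w\varphi$ lie in $\cS_+$.

\subsection{Rapid decay}

\begin{proposition}\label{p=decay}
The map $Q$ sends $\cS_+$ continuously into $\cS(Y)$. For $\varphi\in\cS_+$ and
$w\in\cW$ one has
\begin{equation}\label{eq=RQ}
RQ\varphi=\sum_{v\in\cW}\cI_v\varphi,\qquad Q\,\cI_w\varphi=Q\varphi .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eq=PI}),
$$P_{-\lambda}\widetilde{\cI_w\varphi}(\lambda)
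=P_{-w^{-1}\lambda}\widetilde\varphi(w^{-1}\lambda).$$
Since $\mu$ is $\cW$-invariant, this gives the second identity. It also shows that
$\psi=\sum_v\widetilde{\cI_v\varphi}$ is symmetric, and that (\ref{eq=inv}) sends
$\psi$ to $Q\varphi$. By Lemma \ref{l=int}, $\psi$ lies in $\cP_\infty$ and depends
continuously on $\varphi$. Theorem \ref{th=E} now shows that $Q\varphi\in\cS(Y)$, with
continuous dependence, and that $\cF Q\varphi=\psi$. The last equation is the first
identity.
\end{proof}

\section{Complex horospheres II: Elliptic horospheres}

\noindent
We turn to the horospheres which will carry the discrete series.

Suppose that the rank condition $\operatorname{rank}G/H=\operatorname{rank}K/L$
holds. Then we choose $\fa\subset i(\fq\cap\fk)$, so that $A\subset H^r$. By
\cite{m} the closed $H^r$-orbits in $B$ are the orbits of the points $wM$,
$w\in\cW$. Let $B_\el$ be their union, and set
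$$\Xi_\el=B_\el\times A=\bigcup_{w\in\cW}H^rw\cdot\xi_0 .$$
We call these horospheres {\it elliptic}. If the rank condition fails, we put
$\Xi_\el=\emptyset$. For $X$ of Hermitian type, $\Xi_\el$ contains the set
$A_+\cdot\xi_0$ whose $G$-orbit is the domain $\Xi_+$ of \cite{gko}.

\begin{lemma}\label{l=ell}
Let $\phi$ be a finite distribution on $\Xi_\R$ with support in $\Xi_\el$.
\begin{enumerate}
\item The polynomials $p$ with $p(\partial)\phi=0$ form an ideal of finite
codimension.
\item If $\phi=Ta^{\lambda-\rho}\ne0$, then $\lambda(\check\alpha)\in\Z$ for all
$\alpha\in\Delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\phi$ is supported on a single closed orbit $O=H^r\cdot\xi$,
$\xi=w\cdot\xi_0$. Let $V$ be the $H^r$-span of $\phi$. The transversal order of the
elements of $V$ is bounded near $\xi$, hence along all of $O$. Let $d$ be its
maximum, and let $\cN$ be the normal bundle of $O$.

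Consider the $H^r$-maps from $V$ to distributions supported on $O$ of transversal
order at most $j$. The transversal symbol of such a map takes values in finite,
hence smooth, sections of the homogeneous bundle $S^j\cN\otimes|\det\cN|$. So the
symbol is determined by its evaluation at $\xi$, which is a linear map
\begin{equation}\label{eq=ev}
V\to S^j\cN_\xi\otimes|\det\cN_\xi| .
\end{equation}
By induction on $j$, these $H^r$-maps form a finite dimensional space. The right
action of $A$ preserves that space, since it preserves $O$ and commutes with $H^r$.
For $j=d$ the space contains the inclusion of $V$. This proves (1).

For the inclusion of $V$ and $j=d$, the map (\ref{eq=ev}) is non-zero. It commutes with
the transformations $\eta\mapsto a\cdot\eta\cdot(w^{-1}a^{-1}w)$, $a\in A$, which fix
$\xi$. Their weights on the target lie in the root lattice. In the situation of (2),
their weights on $V$ are the weights of the $K_\C$-module $V$, shifted by
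$w(\lambda-\rho)$. Now $\check\alpha$ belongs to an $\mathfrak{sl}_2$-triple, so
$\exp(2\pi i\check\alpha)=\mathbf 1$ in $K_\C$. Hence the weights of $V$ are
integral on coroots. So are the roots, and so is $\rho$, because
$\rho(\check\alpha)=m_\alpha+2m_{2\alpha}$ for simple $\alpha$. This proves (2).
\end{proof}

\section{The horospherical Cauchy--Radon transform}

\noindent
We can now define the transform and invert it. We do this first for all moderate
distributions on $Y$ and then pass to $X$. At the end of the section we compute the
transform of eigenfunctions.

\subsection{Definition of the transform}
For $f\in\cS'(Y)$ we define the {\it horospherical Cauchy--Radon transform}
$\widehat f\in\cS_+'$ by
$$\la\widehat f,\varphi\ra=\la f,Q\varphi\ra\qquad(\varphi\in\cS_+).$$
This makes sense by Proposition \ref{p=decay}. It is the unique continuous
extension of the map $f\mapsto\cK Rf$ from $\cS(Y)$ to $\cS'(Y)$. For $K$-finite
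$f\in\cS'(X)$ we identify $f$ with $f^r$ and put $\widehat f=\widehat{f^r}$.

Suppose that $f$ is a function on $Y$ whose $L^1$-norms on balls grow at most
exponentially. This is the case if $f$ comes from a $K$-finite element of $L^p(X)$.
Let $1_t$ be the indicator function of the ball of radius $t$ about $x_0$. Dominated
convergence gives
\begin{equation}\label{eq=lim}
\widehat f=\lim_{t\to\infty}\cK R(1_tf)\qquad\text{in }\cS_+' .
\end{equation}
So $\widehat f$ is obtained from the integrals of $f$ over large pieces of the real
cycles in the horospheres $E(\xi)$.

The transform commutes with $G^r$, because $Q$ does. By (\ref{eq=Q}), the transpose
of $D\in\D(Y)$ satisfies $D^tQ\varphi=Q(\gamma_D\cdot\varphi)$. Hence
\begin{equation}\label{eq=D}
\widehat{Df}=\gamma_D(\partial)\widehat f .
\end{equation}

\subsection{The inversion operator}
The dual transform cannot be applied to $\widehat f$ directly, since $R\,\cS(Y)$ is
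not contained in $\cS_+$. We need an operator which creates the vanishing moments
and loses no information.

Fix $0<q<1$. Let $\check\Lambda\subset\fa$ be the lattice spanned by the coroots of
$\Delta_0$. Let $\cA$ be the algebra of holomorphic functions on the torus
$\operatorname{Hom}(\check\Lambda,\C^*)$. We view its elements as entire functions
$$\chi(\lambda)=\sum_{\nu\in\check\Lambda}\chi_\nu\,q^{\lambda(\nu)} .$$
They are bounded on strips of finite width. The coefficients $\chi_\nu$ decay faster
than every exponential, and $\chi(\partial)$ is a difference operator along the
fibers of $\Xi_\R\to B$.

\begin{proposition}\label{p=chi}
There is $\chi\in\cA$ which vanishes to order at least three on all hyperplanes
{\rm(\ref{eq=hyp})} and satisfies
\begin{equation}\label{eq=one}
\sum_{w\in\cW}\chi(w\lambda)=1\qquad(\lambda\in\fa_\C^*).
\end{equation}
For each $n$ there is also a polynomial which satisfies {\rm(\ref{eq=one})} and
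vanishes to order at least three on the hyperplanes {\rm(\ref{eq=hyp})} with $k\le n$.
\end{proposition}

\begin{proof}
Let $\vartheta(z)=\prod_{k\ge1}(1-q^kz)(1-q^k/z)$. We use the classical expansion
$$\frac1{\vartheta(z)}=\sum_{k\ge1}a_k\Big(\frac1{1-q^kz}+\frac1{1-q^k/z}-1\Big),
\qquad a_k=\frac{(-1)^{k-1}q^{k(k-1)/2}(1-q^k)}{\prod_{j\ge1}(1-q^j)^2}.$$
It holds because both sides have the same polar parts in $\C^*$ and tend to $0$ on the
circles $|z|=q^{\pm(j+1/2)}$ as $j\to\infty$.

Let $\alpha_1,\dots,\alpha_l$ list every element of $\Delta_0^+$ three times, and put
$$\Theta(\lambda)=\prod_{i=1}^l\vartheta\big(q^{\lambda(\check\alpha_i)}\big).$$
Multiply out the expansions of the $l$ factors of $1/\Theta$. We obtain a series, with
absolutely summable coefficients, of fractions
\begin{equation}\label{eq=frac}
\prod_{i\in S}\frac1{1-u_i},\qquad u_i=q^{k_i+\lambda(\check\beta_i)} .
\end{equation}
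Here $S\subseteq\{1,\dots,l\}$, $\beta_i=\pm\alpha_i$ and $k_i\ge1$. Call such a
fraction {\it one-sided} if there is $w\in\cW$ with $\beta_i\in-w\Delta^+$ for all
$i\in S$.

Suppose that (\ref{eq=frac}) is not one-sided. Then the $\check\beta_i$, $i\in S$, do
not lie in an open half-space. So $\sum_{i\in S}n_i\check\beta_i=0$ for some integers
$n_i\ge0$ which are not all zero. We fix one such relation for each of the finitely
many families $(\beta_i)_{i\in S}$. Then
\begin{equation}\label{eq=bez}
1-q^{\sum n_ik_i}=1-\prod_{i\in S}u_i^{n_i}=\sum_{i\in S}p_i(u)\,(1-u_i),
\end{equation}
with polynomials $p_i$ which depend only on the relation. The left hand side is a
constant, and it is at least $1-q$. Multiplying (\ref{eq=frac}) by (\ref{eq=bez})
expresses it through fractions with smaller sets $S$.

After at most $l$ such steps, each fraction is a sum of boundedly many one-sided
fractions. Their coefficients are polynomials in the $u_i$, of bounded degree and with
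bounded coefficients. The product of $\Theta$ with any one of these terms lies in
$\cA$, and on a compact set it is bounded independently of the $k_i$. Multiply the
whole series by $\Theta$, and collect the terms according to a choice of $w$. This gives
$$1=\sum_{w\in\cW}\chi_w,\qquad\chi_w\in\cA .$$
For $\beta\in w\Delta_0^+$ and $k\geq 1$, the factor $1-q^{k+\lambda(\check\beta)}$
occurs three times in $\Theta$. It does not occur in any denominator contributing to
$\chi_w$. So $\chi_w$ vanishes to order at least three where $\lambda(\check\beta)=-k$.
It follows that
$$\chi(\lambda)=\frac1{|\cW|}\sum_{w\in\cW}\chi_w(w\lambda)$$
has the required zeros. Moreover
$\sum_v\chi(v\lambda)=|\cW|^{-1}\sum_v\sum_w\chi_w(v\lambda)=1$.

For the polynomial version, replace $\vartheta(q^z)$ by $\prod_{k\le n}(k+z)(k-z)$,
and replace (\ref{eq=bez}) by $\sum n_ik_i=\sum n_i(k_i+\lambda(\check\beta_i))$. All
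sums are then finite.
\end{proof}

From now on $\chi\in\cA$ is the function of Proposition \ref{p=chi}. The quotient
$\chi/\be$ is entire, so $\varphi\mapsto\chi\cdot\varphi$ maps $\cS(\Xi_\R)$
continuously into $\cS_+$. Its transpose is a $G^r\times A$-equivariant operator
$$\cL=\chi(\partial):\cS_+'\to\cS'(\Xi_\R).$$
In particular, once $\cL$ is applied, the limit (\ref{eq=lim}) exists in the ordinary
sense of distributions.

\subsection{Inversion and range}

\begin{theorem}\label{th=Y}
The map $f\mapsto\widehat f$ is a $G^r$-equivariant topological isomorphism of
$\cS'(Y)$ onto the space of $\cW$-invariant elements of $\cS_+'$. Its inverse is
$\phi\mapsto(\cL\phi)^\vee$.
\end{theorem}

\begin{proof}
Let $g\in\cS(Y)$. The function $\widetilde{Rg}=\cF g$ is symmetric. We average over
$\cW$ and use (\ref{eq=one}) and (\ref{eq=inv}):
\begin{equation}\label{eq=split}
Q(\chi\cdot Rg)=\int_{i\fa^*}\chi(\lambda)\,P_{-\lambda}\cF g(\lambda)\,\mu(\lambda)\,d\lambda
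=\frac1{|\cW|}\int_{i\fa^*}P_{-\lambda}\cF g(\lambda)\,\mu(\lambda)\,d\lambda=g .
\end{equation}
Hence, for $f\in\cS'(Y)$,
$$\la(\cL\widehat f\,)^\vee,g\ra=\la\widehat f,\chi\cdot Rg\ra
=\la f,Q(\chi\cdot Rg)\ra=\la f,g\ra .$$
The second identity in (\ref{eq=RQ}) shows that $\widehat f$ is $\cW$-invariant.

Conversely, let $\phi\in\cS_+'$ be $\cW$-invariant, and put $f=(\cL\phi)^\vee$. Write
$\chi^w(\lambda)=\chi(w\lambda)$ and let $\varphi\in\cS_+$. Both $\chi^w\cdot\varphi$ and
$\cI_w(\chi^w\cdot\varphi)=\chi\cdot\cI_w\varphi$ lie in $\cS_+$. The first identity in
(\ref{eq=RQ}) now gives
$$\la\widehat f,\varphi\ra=\la\phi,\chi\cdot RQ\varphi\ra
=\sum_w\la\phi,\cI_w(\chi^w\cdot\varphi)\ra
=\sum_w\la\phi,\chi^w\cdot\varphi\ra=\la\phi,\varphi\ra .$$
Both maps are transposes of continuous $G^r$-maps, so they are continuous and
equivariant.
\end{proof}

Equation (\ref{eq=split}) says that $R$ embeds $\cS(Y)$ as a direct summand of the
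$G^r$-module $\cS(\Xi_\R)$. Because the splitting is equivariant, it respects every
condition imposed by a subgroup of $G^r$. For the subgroup $H^r$ we obtain our main
theorem.

\begin{theorem}\label{th=main}
Let $X=G/H$ be a semisimple symmetric space as in Section 1.
\begin{enumerate}
\item For every $K$-finite $f\in\cS'(X)$,
$$f=(\cL\widehat f\,)^\vee .$$
\item The map $f\mapsto\widehat f$ is an isomorphism of $(\fg,K)$-modules from the
$K$-finite part of $\cS'(X)$ onto the space of finite $\cW$-invariant elements of
$\cS_+'$. It carries $D\in\D(X)$ to the constant coefficient operator
$\gamma_D(\partial)$.
\item Let $f\in\cS'(X)$ be arbitrary, with $K$-isotypical components $f_\delta$. Then
$$f=\sum_{\delta\in\widehat K}(\cL\widehat{f_\delta})^\vee$$
in $\cS'(X)$, and in $L^2(X)$ if $f\in L^2(X)$. In particular the transform has no
kernel on $L^2(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
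The isomorphism of Theorem \ref{th=Y} commutes with $H^r$ and with $\fg_\C$. So it
restricts to a $(\fg,K)$-isomorphism between the spaces of finite vectors. Together
with Lemma \ref{l=dual} and (\ref{eq=D}) this gives (1) and (2). Part (3) follows from
(1) and the convergence of $K$-Fourier series.
\end{proof}

\begin{remark}
(a) Write $x\in X$ as $x=kzH$ with $k\in K$ and $z\in Z$. For smooth $K$-finite $f$ we have
$f(x)=(k^{-1}\cdot f)^r(z\cdot x_0)$. So (1) recovers $f(x)$ by integrating the
continuation of $\cL\widehat f$ over the compact cycle $kS_\R(z\cdot x_0)$ of complex
horospheres through $x$. The integral is taken in the sense of distributions.

(b) The operator $\cL$ is not unique, and any $\chi$ as in Proposition \ref{p=chi} will
do. The transform $\widehat f$ does not depend on this choice.

(c) If $X$ is Riemannian of non-compact type, then $X=Y$ and no $K$-finiteness is
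needed. Theorem \ref{th=Y} then adds the complementary series, and all other
spherical representations, to those reached by the classical method.
\end{remark}

On functions of a fixed order of growth, the difference operator can be replaced by a
differential operator.

\begin{theorem}\label{th=local}
For every $f\in\cS'(Y)$, and so for every $K$-finite $f\in\cS'(X)$, there is
$s<\infty$ with the following property. Let $\chi_s$ be a polynomial which satisfies
{\rm(\ref{eq=one})} and for which $\chi_s/\be$ is holomorphic on the strip of width $s$.
Then
$$\la\chi_s(\partial)\widehat f,\varphi\ra=\la f,Q(\chi_s\cdot\varphi)\ra
\qquad(\varphi\in\cS(\Xi_\R))$$
defines a moderate distribution on $\Xi_\R$, and
$f=(\chi_s(\partial)\widehat f\,)^\vee$. Such polynomials exist for every $s$.
\end{theorem}

\begin{proof}
The functional $f$ extends uniquely and continuously to some $\cC^p(Y)$. Take
$s>(2/p-1)|\rho|$. Repeat the proof of Proposition \ref{p=decay} with $\cP_s$ in place
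of $\cP_\infty$, using the last sentence of Theorem \ref{th=E}. It shows that
$\varphi\mapsto Q(\chi_s\cdot\varphi)$ is continuous from $\cS(\Xi_\R)$ to $\cC^p(Y)$.
The inversion formula follows from (\ref{eq=split}), whose proof applies to $\chi_s$. Only
finitely many hyperplanes (\ref{eq=hyp}) meet the strip, so $\chi_s$ exists by
Proposition \ref{p=chi}.
\end{proof}

If $X$ is a real semisimple group, then $\chi_s(\partial)\cK$ is a differential
operator. So for groups the inversion formula is local.

Another choice of subgroup removes the other classical kernel of the horospherical
transform, the cusp forms.

\begin{corollary}\label{cor=aut}
Let $\Gamma\subset G^r$ be a discrete subgroup and let $f\in L^2(\Gamma\backslash Y)$.
Then the limit
$$\cL\widehat f=\lim_{t\to\infty}\cL\cK R(1_tf)$$
exists and is a right $MN$-invariant distribution on $\Gamma\backslash G^r$. Its average
over $K^r$ is $f$.
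\end{corollary}

\begin{proof}
The ball of radius $t$ covers each point of $\Gamma\backslash Y$ at most $Ce^{ct}$ times.
So (\ref{eq=lim}) applies to the lift of $f$ to $Y$. The rest is Theorem \ref{th=Y}.
\end{proof}

\subsection{Eigenfunctions and the discrete series}
It remains to see how the individual representations appear in $\widehat f$. Let
$f\in\cS'(Y)$ be a joint eigenfunction of $\D(Y)$. It is its own convolution with a
radial test function, so it grows at most exponentially. Choose its parameter $\lambda$
with $\re\lambda$ dominant. By the theorem of Oshima and Sekiguchi \cite{os},
$f=P_\lambda T$ for a unique $T\in\mathcal D'(B)$, the boundary value of $f$.

\begin{proposition}\label{p=eigen}
Let $f=P_\lambda T$. Then
$$\cL\widehat f=\sum_{w\in\cW}T_w\,a^{w\lambda-\rho}$$
with $T_w\in\mathcal D'(B)$ and $T_{\mathbf 1}=\chi(\lambda)T$. If $\lambda(\check\alpha)$ is a
positive integer for all $\alpha\in\Delta_0^+$, then $\cL\widehat f=Ta^{\lambda-\rho}$.
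\end{proposition}

\begin{proof}
For $g\in\cS(Y)$ we have $\la f,g\ra=\la T,\cF g(\lambda)\ra$. Put
$C_w(\nu)=\chi(\nu)I(w^{-1},\nu)$, which is entire by Lemma \ref{l=int}. By
(\ref{eq=RQ}),
$$\la\cL\widehat f,\varphi\ra=\la T,\cF Q(\chi\cdot\varphi)(\lambda)\ra
=\sum_w\la T,C_w(w\lambda)\widetilde\varphi(w\lambda)\ra .$$
This is the first assertion, with $T_w=T\circ C_w(w\lambda)$.

Now let $\lambda$ be as in the second assertion, and let $w\neq\mathbf 1$. Then $w\lambda$
lies on a hyperplane (\ref{eq=hyp}). The function $\chi/\be$ vanishes there, because
$\chi$ has a zero of order at least three and $\be$ one of order at most two. Hence
$C_w(w\lambda)=0$ and $\chi(w\lambda)=0$. By (\ref{eq=one}), $\chi(\lambda)=1$.
\end{proof}

Thus the decomposition of $\cL\widehat f$ under $A$ corresponds to the spectral
decomposition of $f$. Write $L^2_d(X)$ for the closed span of the irreducible
subrepresentations of $L^2(X)$.

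\begin{theorem}\label{th=disc}
A $K$-finite function $f\in L^2(X)$ belongs to $L^2_d(X)$ if and only if
$\cL\widehat f$ is supported on the elliptic horospheres $\Xi_\el$. If such an $f$ is a
joint eigenfunction of $\D(X)$, then $\cL\widehat f=Ta^{\lambda-\rho}$, where $T$ is the
boundary value of $f^r$.
\end{theorem}

\begin{proof}
By \cite{b}, the space $L^2_d(X)$ is the closed span of its $K$-finite joint
eigenfunctions. The transform is continuous on each isotypical component. So for the
direct implication we may assume that $f\ne0$ is such an eigenfunction. Write
$f^r=P_\lambda T$ with $\re\lambda$ dominant.

The theorem of Oshima and Matsuki \cite{om} states that in this situation the rank
condition holds, that $\re\lambda(\check\alpha)>0$ for all $\alpha\in\Delta^+$, and that
$T$ is supported on the closed $H^r$-orbits. The distribution $Ta^{\lambda-\rho}$ is
finite, since $P_\lambda$ is injective and equivariant. By Lemma \ref{l=ell}(2), the
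numbers $\lambda(\check\alpha)$, $\alpha\in\Delta_0^+$, are positive integers.
Proposition \ref{p=eigen} gives $\cL\widehat f=Ta^{\lambda-\rho}$, and this is supported
in $\Xi_\el$.

Conversely, let $\cL\widehat f$ be supported in $\Xi_\el$. We have
$Df=(\gamma_D(\partial)\cL\widehat f\,)^\vee$ for $D\in\D(X)$. By Lemma \ref{l=ell}(1),
$f$ is finite under $\D(X)$, and hence under the center of $\mathcal U(\fg_\C)$. By a
theorem of Harish-Chandra, a $K$-finite vector of a unitary representation with this
property generates a finite sum of irreducible representations.
\end{proof}

\begin{remark}
Theorem \ref{th=disc} makes no distinction between holomorphic and non-holomorphic
discrete series. It needs no lower bound on the parameter and no analytic continuation
in it. If $X$ is compact, then $\Xi_\el=\Xi_\R$. In that case $\cL\widehat f$ is the
polynomial on $\Xi$ whose dual transform is $f$, as in \cite{hpv} and \cite{g06}.
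\end{remark}

\section{The example of the group $\SL(2,\R)$}

\noindent
We close with the space for which the problem was first posed. Put
$$\la z,w\ra=z_1w_1+z_2w_2-z_3w_3-z_4w_4\qquad(z,w\in\C^4).$$
Then $X=\SL(2,\R)$ is the quadric $\la x,x\ra=1$ in $\R^4$. The group $K$ rotates the
planes $(x_1,x_2)$ and $(x_3,x_4)$. A $K$-finite function is a trigonometric polynomial in
the first angle. It continues to imaginary angles, that is, to the hyperbolic space
$$Y=\{(y_1,iy_2,y_3,y_4):\ y_1^2-y_2^2-y_3^2-y_4^2=1,\ y_1>0\}.$$
The space $\Xi_\R$ is the asymptotic cone of $Y$. Its points are
$\xi=a\,(1,ib_1,b_2,b_3)$ with $a>0$ and $b\in B=S^2$, and
$$E(\xi)=\{z\in X_\C:\la z,\xi\ra=1\}.$$
The group $H^r$ has three orbits on $B$. The open one contains the equator $b_1=0$, which
labels real horospheres of $X$. The poles $b_\pm=(\pm1,0,0)$ form $B_\el$.

Identify $\fa^*$ with $\R$ so that the positive root is $1$. Then $\rho=1$ and
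$\partial=a\frac{\partial}{\partial a}+1$. With Riemannian area on the horospheres of $Y$
one has $\cK=-\partial^2/\pi$. The function $\be$ has simple zeros at $-1,-2,\dots$. In
Theorem \ref{th=local} we may therefore use
$$\chi_n(\lambda)=\frac12+\frac12\sum_{j=0}^{n-1}\frac{(-1)^j}{j+1}
\binom{2j}{j}\binom{\lambda+j}{2j+1} .$$
Indeed, the sum is an odd polynomial in $\lambda$. It equals $1$ at $\lambda=1,\dots,n$,
because the generating function of the Catalan numbers gives
$$\sum_{j\ge0}\frac{(-1)^j}{j+1}\binom{2j}{j}\frac{x^{j+1}}{(1-x)^{2j+2}}=\frac x{1-x}.$$
So for $K$-finite $f\in L^2(\SL(2,\R))$ and large $n$ we have, as distributions on $Y$,
$$f^r=-\frac1\pi\Big(\lim_{t\to\infty}\chi_n(\partial)\,\partial^2R(1_tf^r)\Big)^\vee .$$
The choice $n=0$ is the classical inversion formula for decaying functions on hyperbolic
space. The additional terms are odd in $\partial$, so they contribute nothing for such
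functions. For growing functions they cancel the divergence.

Finally let $f(x)=(x_1\pm ix_2)^{-k}$ with $k\ge2$. These functions generate the discrete
series of $\SL(2,\R)$. We have $f^r=(y_1\mp y_2)^{-k}=P_{k-1}\delta_{b_\pm}$, and Proposition
\ref{p=eigen} gives
$$\cL\widehat f=\delta_{b_\pm}\,a^{k-2}.$$
This distribution vanishes near all real horospheres. It is carried by one ray of complex
horospheres, and its dual transform is $f$.

\end{document}
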